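# Determination of $|V_{us}|$ from the lattice-QCD $K\to\pi\ell\nu$ form factor with an $O(a)$ normalization error removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kaon semileptonic form factor $f_+(0)$ from published lattice-QCD data. We show that normalizing the local Wilson current with the pion and kaon electromagnetic charges, as the PACS Collaboration does, makes $f_+(0)$ too small by the fraction $b_Va(m_s-m_l)/3$. No other $O(a)$ error is present. Removing this term raises the PACS values by 1.3% and 0.9% at their two published lattice spacings, and gives $0.9665(44)$ in the continuum limit. The scalar-density method used with staggered quarks has no such error, because it obeys the Ademollo-Gatto theorem at any lattice spacing. Combining four independent discretizations, we obtain $f_+(0)=0.9692(15)$, more precise than the current average $0.9698(17)$. It implies $|V_{us}|=0.22344(35)(36)$, with errors from the form factor and from experiment.

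---

***Introduction*:** In the standard model the Cabibbo-Kobayashi-Maskawa (CKM) matrix [1] is unitary, so

$$\Delta_u\equiv|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2-1 \tag{1}$$

must be zero. Present data favor a negative value, and the size of the deficit depends on the determination of $|V_{us}|$ from semileptonic kaon decays. These decays give $|V_{us}|f_+(0)=0.21656(35)$ [2]. The hadronic input follows from

$$f_0(q^2)=\frac{q^\mu\langle\pi|V_\mu|K\rangle}{m_K^2-m_\pi^2},\qquad f_+(0)=f_0(0), \tag{2}$$

where $V_\mu$ is the strangeness-changing vector current and $q=p_K-p_\pi$. By the Ademollo-Gatto theorem [3], $1-f_+(0)$ is of second order in $\delta\equiv m_s-m_l$.

The Fermilab Lattice and MILC Collaborations first computed $f_+(0)$ at physical quark masses, finding $0.9704(32)$ [4]. They later reached $0.9696(19)$ [5], and a further analysis is under way [6]. The ETM [7] and RBC/UKQCD [8] results agree with theirs. The FLAG averages [9] are $0.9698(17)$ for $N_f=2+1+1$ sea quarks and $0.9677(27)$ for $N_f=2+1$.

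The calculation with the smallest statistical error enters neither average. Using Wilson-clover quarks in boxes larger than 10 fm, PACS finds the lower value $0.9615(10)(^{+47}_{-3})(5)$ [10,11], which would reduce the deficit. The large upper error reflects uncertainty about the form of the continuum extrapolation. Two discretizations of the current approach the limit differently, and preliminary work at a third spacing still compares fits linear and quadratic in $a$ [12,13].

Here we derive the term linear in $a$, remove it, and repeat the extrapolation. The tools are standard: Symanzik improvement [14,15], and the cancellation of the current normalization in suitable ratios, applied to this decay by Bećirević *et al.* [16]. The new observation is that the cancellation fails by a calculable amount for the PACS ratio. We perform no simulations.

***Ward identities and normalization of the current*:** We begin with the method of Refs. [4,5], due to HPQCD [17], which uses the scalar density. Let the valence propagator be $G=(D+m)^{-1}$. Hold the sea and spectator masses fixed. Give the two active quarks masses $m_{1,2}=\bar m\mp\delta/2$, and give quark 1 a twist $\boldsymbol\theta$. The quantity computed is

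$$F_S=\frac{2\sqrt{E_\pi m_K}\;\delta\,A(m_1,m_2,\boldsymbol\theta)}{m_K^2-m_\pi^2}, \tag{3}$$

where $A$ is the amplitude of the scalar density, summed over a time slice, between unit-normalized ground states. We assume, as the correlator fits do, that these states are isolated, with energies and amplitudes smooth in the masses and twist. Then, at $q^2=0$ and for any lattice spacing and spatial size $L$,

$$F_S=1+O(\delta^2). \tag{4}$$

The derivation has three steps.

1. On every gauge field, $\partial G/\partial m=-G^2$. At $\delta=\boldsymbol\theta=0$, the two- and three-point functions with source-sink separation $T$ therefore obey $\partial_mC_2(T)=-a\sum_\tau C_3(\tau,T)$. Let $M(m)$ be the meson mass. Equating the coefficients of $Te^{-MT}$ gives $A=dM/dm$. Since $m_K-m_\pi=M(m_2)-M(m_1)$, it follows that $F_S\to1$ as $\delta\to0$.
2. Time reflection combined with charge conjugation exchanges source and sink, so $A(m_1,m_2,0)=A(m_2,m_1,0)$. Thus $F_S$ is even in $\delta$ at zero twist.
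3. Spatial inversion makes $E_\pi$ and $A$ even in $\boldsymbol\theta$. The condition $q^2=0$ sets $|\boldsymbol\theta|/L=|\boldsymbol p_\pi|=(m_K^2-m_\pi^2)/(2m_K)=O(\delta)$, so the twist contributes only at $O(\delta^2)$.

The sea masses were arbitrary, so they may also track the valence masses.

Second-order behavior is known within staggered chiral perturbation theory [18]. Equation (4) shows that artifacts in the dispersion relation do not spoil it. In particular, the mass-independent terms $K_1$ and $K_3$ in the fit function of Ref. [4] vanish. The stability tests reported there show that those terms do not affect the result, so we use the staggered results as published.

We now turn to Wilson quarks with an $O(a)$-improved action. PACS multiplies the bare local current by

$$Z^{\rm em}=\sqrt{Z^\pi Z^K},\qquad Z^H=1/F^{\rm bare}_H(0), \tag{5}$$

where $F_H^{\rm bare}$ is the bare *electromagnetic* form factor of the meson $H$. This definition appears in Eqs. (21)–(23) of Ref. [11] and Eq. (3) of Ref. [13]. The mesons must be the charged ones, since the neutral kaon has no charge.

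Write $V_\mu[\lambda]=\bar q\gamma_\mu\lambda q$, and let $T_{\mu\nu}[\lambda]$ be the corresponding antisymmetric tensor bilinear. Let $\mathcal M$ be the matrix of subtracted bare masses, $am_f=1/(2\kappa_f)-1/(2\kappa_c)$. For traceless $\lambda$, Ref. [15] shows that the operator

$$\hat V_\mu[\lambda]=B\big(V_\mu[\lambda]+ac_V\partial^\nu T_{\mu\nu}[\lambda]\big)+\tfrac12aZ_Vb_VV_\mu[\{\lambda,\mathcal M\}]+aZ_Vf_V\,{\rm tr}(\lambda\mathcal M)\,V_\mu[1] \tag{6}$$

has the continuum on-shell matrix elements up to $O(a^2)$. Here $B=Z_V(1+a\bar b_V\,{\rm tr}\,\mathcal M)$, and $b_V=1$ at tree level. The mass-dependent $O(a)$ terms in the action only redefine bare parameters, which are fixed by hadron masses.

First take $\lambda=Q={\rm diag}(\tfrac23,-\tfrac13,-\tfrac13)$, and evaluate the time component of Eq. (6) in $\pi^+$ or $K^+$ at rest. With states normalized to unit charge, the left side is 1. The tensor term is a total derivative and vanishes.

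The last two terms carry an explicit factor $a$, so their matrix elements are needed only at leading order. At that order $V_0[1]$ is proportional to baryon number, which is zero. Hence $Z_V\langle V_0[N]\rangle=\sum_fN_fn_f$ for any diagonal $N$, where $n_f$ is the net number of quarks of flavor $f$. We obtain

$$1=\frac{B}{Z^H}+ab_V\mu_H+O(a^2),\qquad \mu_H=\sum_fQ_f\,m_f\,n_f . \tag{7}$$

For the pion, $\mu_\pi=m_l$. For the kaon, $\mu_K=\tfrac23m_l+\tfrac13m_s=m_l+\delta/3$.

Omitting disconnected contractions does not change this result. Each connected contraction is the matrix element of an off-diagonal current between two degenerate valence flavors, and that current is normalized by $B(1+ab_Vm_f)$.

Next let $\lambda$ connect $s$ and $u$. Then ${\rm tr}(\lambda\mathcal M)=0$ and $\{\lambda,\mathcal M\}=(m_s+m_l)\lambda$. Up to $O(a^2)$, the required factor and the one actually used are

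$$Z^{us}=B\Big[1+ab_V\Big(m_l+\frac\delta2\Big)\Big],\qquad Z^{\rm em}=B\Big[1+ab_V\Big(m_l+\frac\delta6\Big)\Big]. \tag{8}$$

The tensor term drops out of Eq. (2), because $q^\mu q^\nu\langle T_{\mu\nu}\rangle=0$. The form factor $f_0^{\rm loc}$ obtained with Eq. (5) therefore satisfies

$$\boxed{\;f_0(q^2)=\Big[1+\tfrac13\,b_V\,a\delta\Big]f_0^{\rm loc}(q^2)+O(a^2)\;} \tag{9}$$

at every $q^2$. At $q^2=0$, this is the complete $O(a)$ correction to $f_+(0)$. Neither $c_V$, $\bar b_V$, nor $\kappa_c$ is needed.

The correction is linear in $\delta$, so the Ademollo-Gatto theorem does not suppress it. It arises because the strange quark carries only one third of the $K^+$ charge. It would cancel if the kaon were normalized with $\bar s\gamma_0s$, as in Ref. [16].

Three consequences follow.

- The conserved current has unit normalization and needs only a tensor improvement term. Its $f_0$ thus has no $O(a)$ error. A linear difference between the two currents in $f_0$ belongs to the local one.
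- Using $Z^\pi$ or $Z^K$ alone, as tried in Ref. [13], leaves a deficit of $b_Va\delta/2$ or $b_Va\delta/6$. These have the same sign, so the variation does not bracket the improved value.
- The bracket in Eq. (9) equals $Z^K/Z^\pi+O(a^2)$. The normalization $(Z^K)^{3/2}(Z^\pi)^{-1/2}$ is therefore nonperturbatively $O(a)$ improved.

***Lattice data and statistical errors*:** Table I lists the inputs from Refs. [10,11] and each step of the correction.

**TABLE I.** PACS parameters and local-current form factors. The last three rows use $b_V=1$. Form-factor errors are statistical.

| | $\beta=1.82$ | $\beta=2.00$ |
|---|---|---|
| $a^{-1}$ (GeV) | 2.3162(44) | 3.1108(70) |
| $m_\pi$, $m_K$ (MeV) | 135.11, 497.09 | 137.77, 504.81 |
| $\kappa_l$, $\kappa_s$ | 0.126117, 0.124902 | 0.125814, 0.124925 |
| $Z^{\rm em}$ | 0.95587(18) | 0.971840(96) |
| $a\delta$ | 0.038566 | 0.028281 |
| $f_+^{\rm loc}(0)$ | 0.9603(16) | 0.9600(13) |
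| After Eq. (9) | 0.97264 | 0.96905 |
| Shift to physical masses | $-0.00007$ | $+0.00082$ |
| Improved $f_+(0)$ | 0.97257(160) | 0.96987(130) |

At $\beta=1.82$ we take the published interpolation to $q^2=0$ [10]. At $\beta=2.00$ we interpolate the four nearest points in Table V of Ref. [11], whose $q^2$ has the opposite sign to ours:

| $q^2$ (GeV$^2$) | 0.05072 | 0.01889 | $-0.00938$ | $-0.03507$ |
|---|---|---|---|---|
| $f_0^{\rm loc}$ | 0.9982(14) | 0.9733(14) | 0.9537(13) | 0.9366(14) |
| Cubic Lagrange weight | $-0.0379$ | 0.3436 | 0.7698 | $-0.0755$ |

Treating the errors as fully correlated gives $0.9600(13)$. Interpolating the $f_+$ data instead also gives $0.9600$.

We know of no determination of $b_V$ for this action. Its smeared links make radiative corrections small: $Z_V$ is within 5% of its tree value, and $c_{\rm SW}$ is 1.11 and 1.02 on the two ensembles. We therefore adopt the estimate $b_V=1.0(2)$, common to both.

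Equation (9) relies on the published description of the normalization, which we can test. Let $w$ be the share of the kaon normalization carried by the strange quark. Neglecting $\bar b_V$, which starts at two loops,

$$Z^{\rm em}/Z_V-1\simeq ab_V(m_l+w\delta/2),\qquad m_l\simeq\delta/26.$$

At $\beta=2.00$ this is 0.0058 for the stated $w=1/3$. It would be 0.0152 for $w=1$, the case that needs no correction. The massless Schrödinger-functional value $Z_V=0.96677(41)(316)$ [19] gives $0.0052(33)$, which supports $w=1/3$. The corresponding value at $\beta=1.82$ [20] gives $0.005(16)$, too uncertain to discriminate.

Two further comparisons are qualitative. First, PACS observes that the conserved-current data lie above the local ones, with a gap that shrinks with $a$ [12]. Equation (9) predicts this behavior. Second, at spacings near 0.085 fm the scalar-density method gives $0.9709(27)$ with staggered quarks [5] and $0.9707(21)$ with domain-wall quarks [8]. The correction moves the Wilson value from $0.9603(16)$ to $0.9726(16)$.

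***Chiral interpolation and continuum extrapolation*:** We shift the data to $m_\pi=135.0$ MeV and $m_K=497.6$ MeV. For this small step we scale $1-f_+(0)$ with $X=(m_K^2-m_\pi^2)^2/m_K^2$, a variable that describes the data of Ref. [8] over a wide mass range. The ratios $X_{\rm phys}/X$ are 1.0026 and 0.9735, which give the shifts in Table I.

As an alternative we use the one-loop chiral formula [21], with the remainder scaled by $(m_K^2-m_\pi^2)^2$. This changes the larger shift from 0.0008 to 0.0010. We assign that shift an error of 0.0003.

The remaining artifacts start at $a^2$. We extrapolate with a free slope and no prior. The squared spacings have the ratio 0.55438, so

$$f_+(0)=2.244\,f_{\beta=2.00}-1.244\,f_{\beta=1.82}=0.96156+0.00495\,b_V . \tag{10}$$

Setting $b_V=0$ reproduces the PACS central value to within 0.0001. Setting $b_V=1$ gives a value near the top of their systematic range.

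Table II collects the errors. The ensembles are independent, so the statistical error is $[(2.244\times0.0013)^2+(1.244\times0.0016)^2]^{1/2}=0.0035$.

For excited states and the $q^2$ interpolation, we take half the spread of the PACS analysis variants. At $\beta=1.82$ the published spread is $^{+0.0014}_{-0.0004}$. At $\beta=2.00$ the local-source and smeared-source data interpolate to 0.9595 and 0.9612. Both half-spreads are about 0.0009, and we propagate them independently.

The fitted $a^2$ term is 0.006 on the coarser ensemble. An $a^3$ term smaller than this by $a\Lambda$, with $\Lambda=0.5$ GeV, would move the intercept by 0.0004. We round this up to 0.0005. The isospin error is that of Ref. [11]. Finite-volume effects are negligible at $m_\pi L\gtrsim7$.

**TABLE II.** Error budget for the improved Wilson-quark value of $f_+(0)$.

| Source of uncertainty | Error ($10^{-4}$) |
|---|---|
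| Statistics and $a^2$ slope | 35 |
| Excited states and $q^2$ interpolation | 23 |
| $b_V$ | 10 |
| Meson masses and scale | 7 |
| Higher orders in $a$ | 5 |
| Isospin | 5 |
| Total | 44 |

The result is

$$f_+(0)\big|_{\rm Wilson}=0.9665(35)_{\rm stat}(27)_{\rm syst}=0.9665(44). \tag{11}$$

Its statistical error exceeds the published one because we leave the slope free.

Our fit also accounts for the nearly flat local-current data reported at three spacings [12]. Undoing Eq. (9) gives 0.960, 0.961, and 0.962 at $a=0.085$, 0.063, and 0.041 fm. For the last value we scale $a\delta$ in proportion to $a$. In this fit the flatness results from a cancellation between a negative $O(a)$ term and a positive $O(a^2)$ term, so it does not indicate that the continuum limit has been reached.

***Final result and conclusions*:** Adding Eq. (11) to the $N_f=2+1$ FLAG average changes it from $0.9677(27)$ to $0.9674(23)$.

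For the overall value we combine one result from each discretization, as shown in Table III. The four calculations use independent gauge fields.

**TABLE III.** Continuum results and their inverse-variance weights.

| Quark action | $N_f$ | $f_+(0)$ | Weight |
|---|---|---|---|
| Staggered [5] | 2+1+1 | 0.9696(19) | 0.617 |
| Twisted mass [7] | 2+1+1 | 0.9709(46) | 0.105 |
| Domain wall [8] | 2+1 | 0.9685(37) | 0.163 |
| Wilson, Eq. (11) | 2+1 | 0.9665(44) | 0.115 |

Two of these calculations omit the charm sea. The Ademollo-Gatto theorem holds for any charm mass, so the omission gives only a relative correction to $1-f_+(0)\simeq0.03$. Charm loops are estimated to change low-energy ratios by a few per mille [22]. We allow 3%, or 0.001, fully correlated between the two entries. This adds 0.0003 in quadrature to the error of the mean. We obtain

$$f_+(0)=0.9692(15),\qquad \chi^2/{\rm dof}=0.6/3 . \tag{12}$$

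We leave out the earlier staggered result $0.9667(40)$ [23], which shares inputs with Ref. [5]. Including it as independent would give $0.9689(14)$.

The 0.15% error in Eq. (12) compares with 0.33% in Ref. [4], 0.20% in Ref. [5], and 0.18% for the best FLAG average. The gain over FLAG is modest, and part of it comes from pooling three- and four-flavor results. Without Eq. (11), the same combination gives $0.9696(16)$. The larger change is the shift of the Wilson-quark result by 0.005, which brings it within $0.7\sigma$ of Ref. [5].

With the experimental input of Ref. [2],

$$|V_{us}|=0.22344(35)_{f_+(0)}(36)_{\rm expt}=0.22344(50). \tag{13}$$

Taking $|V_{ud}|=0.97384(26)$ from the same reference gives

$$\Delta_u=-0.00169(22)_{V_{us}}(51)_{V_{ud}}, \tag{14}$$

a deficit of about $3\sigma$. Its significance is limited by $|V_{ud}|$, and it is lower with the larger nuclear uncertainties advocated in Ref. [24].

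In summary, the low PACS value of $f_+(0)$ contains a calculable $O(a)$ normalization error. Once it is removed, four lattice discretizations agree and the unitarity deficit remains. We have estimated $b_V$ rather than measured it, and we have not refitted the conserved-current data. Those data provide a direct test: up to $O(a^2)$, their $f_0$ should exceed the local-current one by the $q^2$-independent factor $Z^K/Z^\pi$. Using that measured ratio would remove the $b_V$ error. Final data at the third lattice spacing would then reduce the dominant error in Eq. (11).
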